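\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\1}{{\bf 1}}
\newcommand{\p}{\partial}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Higher genus theories without vanishing lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Givental's formula assigns a higher genus theory to the semisimple points of a Frobenius manifold. For an isolated singularity this theory extends across the caustic, and its vertex operators come from the lattice of vanishing cycles. We show that the extension property does not force the existence of a lattice. For weighted-homogeneous Frobenius manifolds of conformal dimension $d\geq 3$ with one relevant direction, we prove that extension in all genera is equivalent to Hertling's identity for the spectrum, and that the bound $3$ is sharp. For every integer $d\geq 3$ we then construct conformal cohomological field theories whose Stokes matrices contain any prescribed complex unitriangular $d\times d$ matrix close to the identity. The same method shows that integrality of Stokes matrices does not follow from the formal axioms of Gromov--Witten theory in all genera.
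\end{abstract}

\maketitle

\subsection*{\bf 1. The extension problem.}
Givental and Milanov \cite{GM} proved that the total descendent potential of a simple singularity satisfies Hirota equations built from its vanishing cycles. The potential makes sense for every semisimple Frobenius manifold, but their paper involves three properties which a general one lacks.

First, the intersection indices of vanishing cycles are integers. Second, the rank $N$, the conformal dimension $d$ and the grading operator $\mu$ are tied by {\em Hertling's identity} \cite{H}
\begin{equation}\label{Her}
\tr\mu^2=\frac{Nd}{12},
\end{equation}
which supplies the constant term of the Hirota equation. Third, the potential extends across the caustic, the locus of non-semisimple points. This was conjectured in \cite[Section 9]{GM} for all isolated singularities and proved by Milanov \cite{Mi}.

If the third property implied the first, lattice vertex operators would be available for every generically semisimple theory of topological gravity. There is evidence for this. At a caustic of type $I_2(m)\times A_1^{N-2}$, $m\geq3$, two critical values merge with the intersection index $\pm2\cos(\pi/m)$. This is an integer only for $m=3$. Exactly in that case the genus one potential extends \cite{H}, and then so does the whole theory \cite{Mi,J}. Integrality is also the starting point of the classification of massive theories by Cecotti and Vafa \cite{CV}, and it is a part of Dubrovin's conjecture on quantum cohomology \cite{D3}.

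We show that the implication is false. To this end we solve the extension problem for a class of caustics along which all $N$ critical values merge.

Let $H$ be a complex vector space with a non-degenerate symmetric form $(\cdot,\cdot)$ and a basis $\phi_0=\1,\ \phi_1=x,\ \phi_2,\dots,\phi_{N-1}$ of rational degrees $d_a$, such that $(\phi_a,\phi_b)=0$ unless $d_a+d_b=d$. Put $\mu\phi_a=(d/2-d_a)\phi_a$. Consider a holomorphic Frobenius structure \cite{D1} near $0\in H$ with this metric, the unit $\1$ and the Euler field
\[ E=\sum_a(1-d_a)\,t^a\p_a .\]
Thus the structure constant $(\phi_a\bullet\phi_b,\phi_c)$ has weight $d_a+d_b+d_c-d$. We write $t=t^0\1+sx+y$, and call the germ {\em elementary} if
\begin{equation}\label{deg}
d_0=0,\qquad \tfrac12\leq\delta:=d_1<1,\qquad d_a\geq1\ \text{ for } a\geq2,
\end{equation}
and the points $sx$ are semisimple for small $s\neq0$. In physical terms, $x$ is the only relevant field besides the unit, and it makes the theory massive.

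The caustic of an elementary germ is the hyperplane $s=0$. Indeed, the coordinates $y$ have weights $\leq0$. Hence the Euler flow carries any small $t$ with $s\neq0$ close to a fixed semisimple point, up to a multiple of $\1$. For the same reason, at $s=0$ the product $\phi_a\bullet\phi_b$ involves only degrees $\geq d_a+d_b$, so the algebra is local.

By a {\em cohomological field theory} (CohFT) we mean one with unit \cite{KM,PPZ}. It is a system of symmetric maps $\Omega_{g,n}:H^{\otimes n}\to H^*(\M_{g,n},\CC)$ which factorize on boundary divisors, in which an input $\1$ acts as a pull-back, and for which $\Omega_{0,3}(\1,a,b)=(a,b)$. For homogeneous inputs $a_1,\dots,a_n$ put
\[ D=d(g-1)+\deg a_1+\dots+\deg a_n .\]
We call $\Omega$ {\em conformal} if $\Omega_{g,n}(a_1,\dots,a_n)\in H^{2D}(\M_{g,n})$, the class being zero unless $D\in\ZZ$. Witten's $r$-spin class is the basic example.

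Givental's formula attaches a CohFT $\gL^t$ to each semisimple point $t$ (see Section 3). Its integrals against $\psi$-classes form the total ancestor potential used in \cite{GM}. In particular they give the potentials $F^{(g)}(t)$ for $g\geq2$ and the form $dF^{(1)}$.

\medskip

{\bf Theorem 1.} {\em For an elementary germ of conformal dimension $d\geq3$ the following are equivalent:
\begin{enumerate}
\item[(i)] $dF^{(1)}$ extends holomorphically to a neighborhood of $0$;
\item[(ii)] Hertling's identity (\ref{Her}) holds;
\item[(iii)] all the classes $\gL^t_{g,n}$ extend holomorphically to a neighborhood of $0$;
\item[(iv)] the germ is the genus zero part of a conformal CohFT.
\end{enumerate}
This CohFT is unique, and its classes are tautological.}

\medskip

\subsection*{\bf 2. Theories without a lattice.}
Intersection indices can be defined without a singularity. Take a semisimple point with distinct canonical coordinates $u_1,\dots,u_N$. Let $U=\diag(u_i)$, and let $V=-V^t$ be the matrix of $\mu$ in the basis of normalized idempotents $e_1,\dots,e_N$. The period vectors are the solutions of
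\begin{equation}\label{per}
(\gl-U)\,\p_\gl I=(V-\tfrac12)\,I .
\end{equation}
Near $\gl=u_i$ this system has $N-1$ independent holomorphic solutions and a unique solution
\[ I_i=\frac{2}{\sqrt{2(\gl-u_i)}}\,\bigl(e_i+O(\gl-u_i)\bigr).\]
Continue the $I_i$ to a base point along a distinguished system of paths, and define $G_{ij}$ by requiring that $I_i-\frac12G_{ij}I_j$ be holomorphic near $u_j$. Equivalently, $G_{ij}$ is the constant $(I_i,(\gl-U)I_j)$. Thus $G=S+S^t$ with $S$ upper unitriangular, and $S$ is a {\em Stokes matrix} of the Frobenius manifold \cite{D2}. For a singularity, $G$ is the Gram matrix of a distinguished basis of vanishing cycles.

Our main result is the following theorem.

\medskip

{\bf Theorem 2.} {\em Let $d\geq3$ be an integer. Every complex upper unitriangular $d\times d$ matrix sufficiently close to the identity is a principal submatrix of a Stokes matrix of an elementary germ which has conformal dimension $d$ and rank $2d^2+3d+7$ and satisfies the conditions of Theorem 1.}

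\medskip

A connected Frobenius manifold has only countably many Stokes matrices. So in each of these dimensions there are uncountably many inequivalent conformal CohFTs which are convergent, generically semisimple and have the same spectrum. Among their intersection indices, $d(d-1)/2$ can be chosen non-real and algebraically independent.

A variant of the construction imitates Gromov--Witten theory. Here the cohomology ring of a manifold is replaced by a graded Frobenius algebra, and ``the axioms'' are those of Kontsevich and Manin \cite{KM} other than the motivic one.

\medskip

{\bf Theorem 3.} {\em Let $k\geq3$. There are systems of classes $I_{g,n,\beta}$, $\beta\in\ZZ_{\geq0}$, which satisfy in all genera the axioms for a Fano manifold of dimension $2k$ with the Picard group $\ZZ c_1$, have semisimple small quantum product, and have a Stokes matrix containing any prescribed unitriangular $k\times k$ matrix sufficiently close to the identity.}

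\medskip

Finally, the number $3$ in Theorem 1 cannot be lowered.

\medskip

{\bf Theorem 4.} {\em For $d=2$, and for a sequence of dimensions $d<3$ tending to $3$, there are elementary germs for which (\ref{Her}) holds and $dF^{(1)}$ is holomorphic, while $F^{(g)}$ has a pole for every $g\geq2$.}

\medskip

Caustics along which more than two idempotents merge were known in genus zero (see \cite{R}). In higher genus, Janda \cite[Section 2.2]{J} takes $I_2(m)\times A_1^{N-2}$ to be the local model at every smooth point of the caustic. Theorem 2 shows that this has to be read as a hypothesis, even for germs which carry a CohFT. Theorem 4 shows that without it regularity in genus one does not imply regularity in all genera.

We do not construct Hirota equations for non-simple singularities, which is the main problem left open in \cite{GM} (see \cite{Mi2} for recent work on the elliptic case). Our results mark a limit of the lattice approach to it. Also, our examples are not claimed to come from manifolds. Theorem 3 shows only that the axioms cannot prove Dubrovin's conjecture.

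In Section 3 we restate the extension property as a bound on cohomological degrees. The bound, and with it Theorem 1, is proved in Section 4. The examples are constructed in Section 5, and their Stokes matrices are studied in Section 6. Theorem 4 is proved in Section 7.

\medskip

\subsection*{\bf 3. The Givental classes.}
We use two known theorems.

\medskip

{\bf Theorem A} (see Lecture 3 in \cite{D1}). {\em Let $A$ be a semisimple Frobenius algebra, $x\in A$ an element with distinct eigenvalues, and $\mu$ a diagonalizable anti-symmetric operator on $A$ with $\mu\1=\frac d2\1$. Then there is a germ of a Frobenius manifold of conformal dimension $d$ whose tangent algebra, Euler vector and grading operator at the base point are $A$, $x$ and $\mu$.}

\medskip

Let $\pi$ denote a map forgetting one marked point, and let $\gL^{[p]}$ be the part of a class $\gL$ lying in $H^{2p}$. We call $\gL^{[p]}_{g,n}(a_1,\dots,a_n)$, with homogeneous inputs, a {\em component}. The number $e=p-D$ is its {\em excess}.

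\medskip

{\bf Theorem B} (see \cite{Gi,T} and Sections 1, 2 in \cite{PPZ}). {\em At each semisimple point $t$ of a Frobenius manifold with an Euler field there is a unique CohFT $\gL^t$ whose genus zero correlators are the derivatives of the Frobenius potential at $t$, and which satisfies
\begin{equation}\label{hom}
\pi_*\gL^{[p+1]}_{g,n+1}(a_1,\dots,a_n,E)=-e\,\gL^{[p]}_{g,n}(a_1,\dots,a_n),\qquad e=p-D .
\end{equation}
It is given by Givental's sum over stable graphs, so its classes are tautological. They depend holomorphically on $t$, and $\p_a\gL^t_{g,n}(\dots)=\pi_*\gL^t_{g,n+1}(\dots,\phi_a)$.}

\medskip

Thus a component of excess $e$ is a homogeneous function of $t$ of weight $-e$. On the axis $t=sx$ it is proportional to $s^{-e/(1-\delta)}$, so positive excess means a pole.

\medskip

{\bf Proposition 1.} {\em Let a Frobenius structure with the degrees (\ref{deg}) and the Euler field of Section 1 be given near a semisimple point $s_0x$, $s_0\neq0$. Suppose that at this point every non-zero component of genus $g$ has excess in $-(1-\delta)\ZZ_{\geq0}$. Then the classes of genus $g$ continue holomorphically to a neighborhood of the disc $\{sx: |s|\leq|s_0|\}$.}

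\medskip

{\em Proof.} The classes do not depend on $t^0$, because $\pi_*\pi^*=0$. Expand a component in powers of $y$. By Theorem B each coefficient is a multiple of the push-forward of a component of genus $g$ evaluated on the axis. So the series has the form $\sum_J c_J\,s^{p_J}y^J$ with integers $p_J\geq0$. For small $y$ it converges absolutely at some $s_1$ with $|s_1|>|s_0|$, and therefore for all $|s|\leq|s_1|$. $\square$

\medskip

In genus one Givental's formula reads
\[ dF^{(1)}=\frac1{48}\sum_i d\ln\Delta_i+\frac12\sum_iR_1^{ii}\,du_i .\]
Here $\Delta_i^{-1}$ are the scalar squares of the idempotents and $R=1+R_1z+\dots$ is Givental's matrix. We have $E\Delta_i=d\cdot\Delta_i$, and $\frac12\sum u_iR_1^{ii}=-\frac14\tr\mu^2$ (see Proposition 7 in \cite{GM}). This gives the formula of Dubrovin and Zhang \cite{DZ}
\begin{equation}\label{one}
\int_{\M_{1,1}}\gL^t_{1,1}(E)=dF^{(1)}(E)=\frac{Nd}{48}-\frac14\tr\mu^2 .
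\end{equation}

\medskip

\subsection*{\bf 4. The degree bound.}
Pandharipande, Pixton and Zvonkine \cite{PPZ} deduce the vanishing of components of positive excess from the existence of Witten's class. We go in the opposite direction and prove the vanishing directly. The induction leads to classes which restrict to zero on every boundary divisor; following \cite{PZ} we call them {\em minimal}. The next proposition is a weak form of the description of pure cohomology in \cite{CLP}. We include the proof.

\medskip

{\bf Proposition 2.} {\em Let $g\geq2$, and let $P\in H^{2p}(\M_{g,r+m})$ be a minimal class with $\pi_{i*}P=0$, where $\pi_1,\dots,\pi_m$ forget one of the last $m$ points. If $p>3g-3+r+m/2$, then $P=0$.}

\medskip

{\em Proof.} The degree complementary to $2p$ is $j=2(3g-3+r+m)-2p<m$. By Poincar\'e duality it suffices to show that $H^j(\M_{g,r+m})$ is spanned by the images of the $\pi_i^*$ and by push-forwards from boundary divisors.

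Let $f:C\to B=\mathcal M_{g,r}$ be the universal smooth proper curve. Then $Rf_*\QQ\simeq\QQ\oplus K$, where $K$ lives in degrees $\geq1$. The direct image of $\QQ$ from the fiber power $C^m$ is $(\QQ\oplus K)^{\otimes m}$, and $H^j(B,K^{\otimes m})=0$ since $j<m$. Hence $H^j(C^m)$ is the sum of the images of $H^j(C^{m-1})$ under the $m$ projections. By strictness the same is true for the lowest weight parts $W_jH^j$.

We now use two facts from \cite{De}. On a smooth orbifold, restriction to an open subset is surjective on $W_jH^j$. The kernel of $H^j(\M_{g,n})\to H^j(\mathcal M_{g,n})$ is spanned by push-forwards from boundary divisors.

Take $\alpha\in H^j(\M_{g,r+m})$. Since $\mathcal M_{g,r+m}$ is open in $C^m$, the restriction of $\alpha$ to it comes from $W_jH^j(C^m)$. It is therefore a sum of pull-backs of classes in $W_jH^j(\mathcal M_{g,r+m-1})$. Extend these to classes $\alpha_i$ on $\M_{g,r+m-1}$. Then $\alpha-\sum\pi_i^*\alpha_i$ comes from the boundary. $\square$

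\medskip

Call a semisimple point {\em axial} if:
\begin{itemize}
\item $E=x$ at this point;
\item the degrees satisfy (\ref{deg}), except that $\delta=1$ is also allowed;
\item when $\delta<1$, all non-zero components have excess in $(1-\delta)\ZZ$.
\end{itemize}
At such a point the component on the left of (\ref{hom}) has excess $e+1-\delta$. If this component is non-zero and its excess is positive, then $e\geq0$. For $e=0$ the right side of (\ref{hom}) vanishes. We conclude:

\medskip

{\em $(\ast)$ The push-forward of a component of positive excess along a point with the input $x$ is zero or a multiple of a component of positive excess.}

\medskip

{\bf Proposition 3.} {\em Suppose that at an axial point all genus zero correlators of positive excess vanish. If $\delta<1$, assume also (\ref{Her}). Then all components of positive excess vanish in genus $0$ and $1$. If $d\geq3$, they vanish in all genera.}

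\medskip

{\em Proof.} We use lexicographic induction on $(g,n)$. Let $P\in H^{2p}(\M_{g,n})$ be a component of positive excess whose inputs are basis vectors.

The restriction of $P$ to a boundary divisor is a sum of components, or of products of two components, with smaller $(g,n)$. The inputs at a node have total degree $d$, so the excess is additive. Each term therefore has a factor of positive excess, and $P$ is minimal.

Suppose that $(g,n-1)$ is stable. If one input is $\1$, then $P$ is the pull-back of a component of the same excess and vanishes. If one input is $x$, the push-forward of $P$ along that point vanishes by $(\ast)$.

{\em Genus $0$.} The cohomology of $\M_{0,n}$ is spanned by classes of strata \cite{K}. So a non-zero minimal class has top degree, and $P$ is determined by a correlator. It vanishes by assumption.

{\em Genus $1$.} The even cohomology of $\M_{1,n}$ is also spanned by classes of strata \cite{P}, so we may assume $p=n$. If all inputs have degree $\geq1$, then $D\geq n$ and the excess is not positive. Thus some input is $\1$, or is $x$ with $\delta<1$. For $n\geq2$ this gives $P=0$, since $\pi_*$ is injective in top degree.

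For $n=1$ two classes remain. The class $\gL^{[1]}_{1,1}(x)$ vanishes by (\ref{one}) and (\ref{Her}). By (\ref{hom}), $\gL^{[1]}_{1,1}(\1)=-\pi_*\gL^{[2]}_{1,2}(\1,x)$. This is zero because $\gL_{1,2}(\1,x)$ is pulled back from $\M_{1,1}$.

{\em Genus $g\geq2$.} We may assume that $m$ inputs equal $x$ and the other $r$ have degrees $\geq1$. Since $d\geq3$ and $\delta\geq1/2$,
\[ p>D\geq3(g-1)+r+m/2 .\]
Proposition 2 gives $P=0$. $\square$

\medskip

{\em Proof of Theorem 1.} Since $E$ vanishes at the origin, (\ref{one}) shows that (i) implies (ii). This is Hertling's argument \cite{H}.

Assume (ii). Take a small $s_0\neq0$ and rescale $x$ so that $E=x$ at the chosen point of the axis. Each component is a single-valued holomorphic function on the punctured axis. So if it is non-zero there, its exponent $-e/(1-\delta)$ is an integer, and the point is axial. The genus zero correlators are holomorphic at $s=0$, so those of positive excess vanish on the axis. Propositions 3 and 1 give (iii).

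Clearly (iii) implies (i). It also implies (iv): the limit $\gL^0$ is a CohFT by continuity, its classes are tautological, and it is conformal by (\ref{hom}) with $E=0$.

Finally, let $\Omega$ be as in (iv). The sums
\[ \sum_{m\geq0}\frac{s^m}{m!}\,(\pi_*)^m\,\Omega_{g,n+m}(\dots,x,\dots,x) \]
are finite because $\delta<1$. They define a CohFT satisfying (\ref{hom}), which by Theorem B is $\gL^{sx}$. This proves uniqueness. Moreover $\int\Omega_{1,n}(x,\dots,x)=0$ for all $n$, since $n\delta<n$. So the left side of (\ref{one}) vanishes on the axis, and (ii) follows. $\square$

\medskip

\subsection*{\bf 5. Isotropic subspaces and the WDVV equations.}
Let $A=\CC^N$ with the coordinatewise product and the form $(a,b)=\sum w_ia_ib_i$, where all $w_i\neq0$. Let $x=(u_1,\dots,u_N)$ have distinct coordinates. Fix $k\geq3$, and suppose that a subspace $L\subset A$ has a basis
\[ l_0=\1,\ l_1=x,\ \dots,\ l_{k-1}=x^{k-1},\ l_k,\ \dots,\ l_{2k-1} \]
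and satisfies
\begin{equation}\label{iso}
(L,L)=0,\qquad (xL,L)=0 .
\end{equation}
Choose a {\em dual isotropic system} $f_0,\dots,f_{2k-1}$. This means that $(l_i,f_j)$ is the identity matrix and $(f_i,f_j)=0$. Such a system is obtained from any dual system $\tilde f_j$ by the formula $f_j=\tilde f_j-\frac12\sum_i(\tilde f_j,\tilde f_i)\,l_i$.

Grade the vector space $A$ by {\em levels}. The vector $l_j$ has level $\min(j,k-1)$, the vector $f_j$ has level $2k-\min(j,k-1)$, and the orthogonal complement of all these vectors has level $k$. Let $\delta$ be $1/2$ or $1$, and define the degree to be $\delta$ times the level. Then $d=2k\delta$.

Theorem A provides a germ of a Frobenius manifold with these data. Its base point is axial, since for $\delta=1/2$ all degrees lie in $\frac12\ZZ$. A genus zero correlator $\lan a_1,\dots,a_n\ran$ at this point has the excess
\[ e=n-3+d-\sum\deg a_i .\]

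\medskip

{\bf Proposition 4.} {\em The genus zero correlators with $e>0$ vanish. If $\delta=1$, so do those with $e=0$ and $n\geq4$.}

\medskip

{\em Proof.} Let $n=3$. We need $(ab,c)=0$ for basis vectors $a,b,c$ of levels $i\leq j\leq h$ with $i+j+h\leq2k-1$.

Suppose $j\geq k-1$, so that $i\leq1$. If $i=0$, then $a=\1$, and $(b,c)=0$ by the grading. If $i=1$, then $a=x$ and $b,c\in L$, and (\ref{iso}) applies.

Suppose $j\leq k-2$, so that $ab=x^{i+j}$. If $h\geq k$, then $i+j\leq k-1$; the vector $x^{i+j}$ has level $i+j$ and is orthogonal to $c$ by the grading. If $h=k-1$, then $x^{i+j}\in L+xL$ and $c\in L$. If $h\leq k-2$, then $abc=x^q$ with $q\leq2k-1$. In the last two cases the claim follows from (\ref{iso}).

For $n\geq4$ we use induction on $n$, as in the reconstruction theorem of \cite{KM}. Correlators containing $\1$ vanish. Those of positive excess containing $x$ vanish by $(\ast)$. We show by induction on $j$ that the same holds for those containing $x^j$, $2\leq j\leq k-1$.

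Write such a correlator as $\lan x^j,a,b,T\ran$, where $T$ lists the other $n-3$ inputs. The WDVV equation, with the sum over dual bases understood, reads
\[ \sum_{T_1\sqcup T_2=T}\lan x,x^{j-1},T_1,\phi_\nu\ran\lan\phi^\nu,a,b,T_2\ran
=\sum_{T_1\sqcup T_2=T}\lan x,a,T_1,\phi_\nu\ran\lan\phi^\nu,x^{j-1},b,T_2\ran .\]
The terms on the left with $T_1=\emptyset$ add up to our correlator. In every other product the two excesses add up to $e>0$, so one factor has positive excess. That factor has fewer than $n$ inputs, or has $n$ inputs including $x$ or $x^{j-1}$. Hence it vanishes, and so does our correlator.

In the remaining correlators all inputs have level $\geq k-1\geq2$. Then
\[ \sum\deg a_i\geq2(k-1)\delta+2\delta(n-2)=d+2\delta(n-3),\]
so that $e\leq(1-2\delta)(n-3)\leq0$. This proves the first statement.

For the second, let $\delta=1$, $e=0$, $n\geq4$, and repeat the induction. Correlators containing $x$ vanish by (\ref{hom}). In the WDVV equation, by the first statement, only products of two factors of excess $0$ matter. Apart from the terms giving our correlator, each has a factor with at least four inputs to which the induction applies. Finally, the last estimate now gives $e<0$. $\square$

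\medskip

{\bf Corollary.} {\em For $\delta=1/2$ the Frobenius structure continues to an elementary germ of conformal dimension $d=k$. It satisfies (\ref{Her}) if and only if $N=2k^2+3k+7$.}

\medskip

{\em Proof.} Center the flat coordinates so that the base point is $2x$. Then the Euler field has the form of Section 1. The derivatives of the structure constants in $y$ are correlators. So Proposition 4 and the proof of Proposition 1 continue them to a neighborhood of the disc $|s|\leq2$ on the axis. The axioms of a Frobenius manifold persist by analytic continuation. The punctured disc lies in one orbit of the Euler flow and so consists of semisimple points. Finally,
\[ \tr\mu^2=2\sum_{j=1}^k\Bigl(\frac j2\Bigr)^2+2k\Bigl(\frac12\Bigr)^2=\frac k{12}\,(2k^2+3k+7). \qquad\square\]

\medskip

\subsection*{\bf 6. The Stokes matrices.}
We now produce data (\ref{iso}) with $N=2k^2+3k+7$ in which $k$ canonical coordinates form a small cluster. Fix distinct numbers $v_1,\dots,v_k$ and put $u_a=\eps v_a$ for $a\leq k$. Let $u_{k+1},\dots,u_N$ be fixed, distinct and non-zero.

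Split $\{1,\dots,N\}$ into blocks $B_1,\dots,B_k$ of size $k+2$, with $a\in B_a$, and a block $B_0$ of size $k^2+k+7$. For $i\in B_a$, $a\geq1$, put
\[ w_i=c_a\prod_{j\in B_a,\ j\neq i}(u_i-u_j)^{-1},\]
with $c_a$ chosen so that $w_a=1$. By the residue theorem,
\begin{equation}\label{m1}
\sum_{i\in B_a}w_iu_i^q=0,\qquad 0\leq q\leq k .
\end{equation}
Choose the weights in $B_0$, holomorphically in $\eps$, so that
\begin{equation}\label{m2}
\sum_{i=1}^Nw_iu_i^q=0,\qquad 0\leq q\leq2k-1 .
\end{equation}
This is a linear system with a constant Vandermonde matrix. Since $|B_0|>2k$, the homogeneous system has the solution $\prod_{j\in B_0,\,j\neq i}(u_i-u_j)^{-1}$, which has no zero entries. Adding a multiple of it, we make all $w_i$ non-zero for small $\eps$, including $\eps=0$.

Take for $l_k,\dots,l_{2k-1}$ the characteristic functions $\chi_1,\dots,\chi_k$ of $B_1,\dots,B_k$. Then (\ref{m1}) and (\ref{m2}) give (\ref{iso}). Restriction to $B_0$ shows that the $l_j$ are independent, also at $\eps=0$. So there is a dual isotropic system depending holomorphically on $\eps$ near $0$.

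Let $\chi_a^*$ be the member of this system dual to $\chi_a$. For any anti-symmetric $k\times k$ matrix $Y$, the substitution $\chi_a^*\mapsto\chi_a^*+\sum_bY_{ba}\chi_b$ gives another dual isotropic system. Since $\mu\chi_a=\delta\chi_a$, it changes $\mu$ by
\[ -2\delta\sum_{a,b}Y_{ab}\,\chi_a\,(\chi_b,\cdot\,).\]
As $w_1=\dots=w_k=1$, the upper left $k\times k$ corner of $V$ changes by $-2\delta Y$. Thus, for every anti-symmetric $k\times k$ matrix $X$, we have a matrix $V(\eps,X)$ with the corner $X$. It is holomorphic near $\eps=0$, and for small $\eps\neq0$ it comes from data of Section 5.

Fix a distinguished system of paths for $v_1,\dots,v_k$ in a disc. Multiply it by $\eps$ and complete it to a distinguished system for all the $u_i$. Let $G_{ab}(\eps,X)$, $a,b\leq k$, be the resulting intersection indices.

\medskip

{\bf Proposition 5.} {\em The functions $G_{ab}(\eps,X)$ extend holomorphically to $\eps=0$. There they equal the intersection indices of the $k\times k$ system (\ref{per}) with $U=\diag(v_a)$ and $V=X$. For $a\neq b$,
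\[ G_{ab}(0,X)=\pm2\pi i\,X_{ab}+O(|X|^2).\]}

{\em Proof.} In the variable $\zeta=\gl/\eps$ the system (\ref{per}) becomes
\[ \p_\zeta I=\diag\Bigl(\frac1{\zeta-v_1},\dots,\frac1{\zeta-v_k},\frac{\eps}{\eps\zeta-u_{k+1}},\dots,\frac{\eps}{\eps\zeta-u_N}\Bigr)\,(V-\tfrac12)\,I .\]
On our fixed disc its coefficients are holomorphic in $(\eps,X)$ near $\eps=0$, and its local exponents $0$, $-1/2$ are constant. Hence the normalized solutions $\sqrt\eps\,I_a$ and the numbers $G_{ab}$ are holomorphic too. At $\eps=0$ the last $N-k$ components of any solution are constant. So the normalized solutions are those of the $k\times k$ system, completed by zeros.

For $X=0$ this system is diagonal, and $I_a=\sqrt2\,(\zeta-v_a)^{-1/2}e_a$. To first order in $X$, the $b$-th component of $I_a$ is
\[ \sqrt2\,(\zeta-v_b)^{-1/2}\,X_{ba}\int_{v_a}^{\zeta}\frac{d\xi}{\sqrt{(\xi-v_a)(\xi-v_b)}} .\]
The integral tends to $\pm\pi i$ as $\zeta\to v_b$. Comparing with $\frac12G_{ab}I_b$ we get the formula. $\square$

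\medskip

{\em Proof of Theorems 2 and 3.} By Proposition 5 the map $X\mapsto(G_{ab}(0,X))_{a<b}$ is biholomorphic near $X=0$. By the inverse function theorem with a parameter, the image of $X\mapsto(G_{ab}(\eps,X))_{a<b}$ contains a fixed neighborhood of $0$ for all small $\eps$. For $\delta=1/2$ this and the Corollary in Section 5 prove Theorem 2.

For Theorem 3 take $\delta=1$, so that $d=2k\geq6$ and $x$ spans the vectors of degree $1$. Let $I_{g,n,\beta}$ be the part of $\gL_{g,n}$ of excess $-\beta$ at the base point. Propositions 3 and 4 give $I_{g,n,\beta}=0$ for $\beta<0$, which is effectivity. The grading axiom holds by definition. The symmetry, unit, splitting and genus reduction axioms are the CohFT axioms sorted by excess. The divisor axiom is (\ref{hom}). The small quantum product, with the Novikov variable set to $1$, is that of $A$.

It remains to check the axiom of mapping to a point. By the second statement of Proposition 4 and the genus zero step of Proposition 3, the classes $I_{0,n,0}$ have degree zero. They define the graded Frobenius algebra. For $g\geq1$ and inputs other than $\1$, we have $D\geq3g-3+n$, with equality only when $g=1$ and all inputs are $x$. In that case the class vanishes for $n\geq2$ by the divisor axiom. So for $\beta=0$ and $g\geq1$ there remain only $I_{1,1,0}(\1)=N$, $I_{1,1,0}(x)\in\CC\lambda_1$ and their pull-backs, as the axiom requires. $\square$

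\medskip

{\em Remark.} If $\eps$, $X$ and all the other choices are rational, the theories are defined over $\QQ$. Taking $X_{12}\neq0$ small and the other entries above the diagonal zero, and then $\eps$ small, we get $0<|G_{12}|<1$. So rationality of all the classes does not restore integrality.

\medskip

\subsection*{\bf 7. Below dimension three.}
We prove Theorem 4 using the following spectra.

\medskip

{\em Case $d=2$.} Take $N=15$, $m=2$ and the degrees $0,\ \frac12,\ \frac32,\ 2$, together with $1$ repeated $11$ times. Then $\tr\mu^2=5/2=Nd/12$.

\medskip

{\em Case $d\to3$.} For an integer $l\geq2$ put $m=10l^2+1$, $\delta=1-1/m$ and $d=3\delta$. Take $N=20$ and the degrees $0,\ \delta,\ 2\delta,\ 3\delta,\ d/2\pm5l/m$, together with $d/2$ repeated $14$ times. Then
\[ \tr\mu^2=5\delta^2+\frac{50l^2}{m^2}=\frac{50l^2}{m}=\frac{Nd}{12}.\]

In both cases (\ref{deg}) holds, $1-\delta=1/m$, all degrees lie in $\frac1m\ZZ$, and $2\delta<d\leq1+2\delta$.

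Take $A$, $x$ and $w_i$ as at the start of Section 5, with $\sum w_iu_i^q=0$ for $0\leq q\leq3$. The vectors $\1$ and $x$ span an isotropic plane. By Witt's theorem $A$ has a grading with the given spectrum in which they have degrees $0$ and $\delta$. Theorem A gives an axial point.

Its genus zero correlators of positive excess vanish. For $n=3$ the only candidate without $\1$ is $\lan x,x,x\ran=\sum w_iu_i^3=0$. For $n\geq4$ the inputs $\1$ and $x$ are removed as before, and in their absence $e\leq d-3<0$. As in Section 5 we obtain an elementary germ. By Propositions 3 and 1, $dF^{(1)}$ is holomorphic.

On the axis $F^{(g)}$ is proportional to $s^{-m(3-d)(g-1)}$. So it suffices to choose the data with $F^{(g)}\neq0$ at the base point for all $g\geq2$. We do this by letting $w_1$ tend to $0$.

In the normalized basis, $\1$ is the vector $\rho$ with the entries $\rho_i=\sqrt{w_i}$, and $x=U\rho$. The matrix $R$ depends only on $U$ and $V$, and $R_1^{ij}=V_{ij}/(u_i-u_j)$ for $i\neq j$. In Givental's graph sum \cite[Section 2]{PPZ}, consider a vertex labelled $i$ of genus $h$ with $n$ half-edges and $r$ dilaton leaves. It carries the factor $\rho_i^{\,2-2h-n-r}$. Each leaf carries
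\[ z\bigl(1-R^{-1}(z)\bigr)\rho=z^2R_1\rho+O(z^3),\]
with $z$ replaced by a $\psi$-class. Hence $r\leq3h-3+n$. Summing over the vertices, a graph with $c$ edges has a pole of order at most $5g-5-c$ in $\rho_1$. Therefore
\begin{equation}\label{pole}
F^{(g)}=\frac{(R_1\rho)_1^{\,3g-3}}{(3g-3)!\ \rho_1^{\,5g-5}}\int_{\M_{g,3g-3}}\psi_1^2\cdots\psi_{3g-3}^2\ +\ O(\rho_1^{\,6-5g}).
\end{equation}
The integral is positive, by the recursion of Dijkgraaf, Verlinde and Verlinde \cite{DVV}.

We need limiting data with $\rho_1=0$ and $(R_1\rho)_1\neq0$. Put $u_1=0$, $Q(\gl)=\prod_{j\geq2}(\gl-u_j)$, $w_1=0$ and $w_j=1/Q'(u_j)$ for $j\geq2$. Since $\sum w_j/(\gl-u_j)=1/Q(\gl)$, the four conditions on the weights hold. Let $\xi$ have the entries $\xi_1=0$ and $\xi_j=\rho_j/u_j$. Then
\[ (R_1\rho)_1=-(V\xi)_1,\qquad (\rho,\xi)=-1/Q(0)\neq0 .\]

The anti-symmetric matrix $K=e_1\rho^t-\rho\,e_1^t$ kills $\rho$ and $U\rho$. So we may replace $V$ by $V_\tau=e^{\tau K}Ve^{-\tau K}$. Using $V\rho=\frac d2\rho$ and $K\xi=(\rho,\xi)e_1$, we find
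\[ \frac{\p}{\p\tau}\Big|_{\tau=0}(V_\tau\xi)_1=(\rho,V\xi)-(\rho,\xi)V_{11}=-\frac d2\,(\rho,\xi)\neq0 .\]
Thus $V$ can be chosen with $(R_1\rho)_1\neq0$.

Now add to the weights $\eps^2$ times a solution of the four linear conditions with the first entry $1$, so that $\rho_1=\eps$. The orthogonal group acts transitively on pairs of independent vectors spanning an isotropic plane. Hence $V$ can be conjugated holomorphically in $\eps$ so that $\rho$ and $U\rho$ remain its eigenvectors. By (\ref{pole}), each $F^{(g)}$ has a pole at $\eps=0$. Outside a countable set of small $\eps$, all of them are non-zero. This proves Theorem 4. $\square$

\medskip

{\em Remark.} Giving up homogeneity does not remove these poles. By \cite{T}, any other CohFT with the same genus zero part is obtained by multiplying $R$ by $\exp\sum_jC_jz^{2j-1}$ with constant diagonal $C_j$. On the axis the coefficient of $z^p$ in $R$ is proportional to $s^{-mp}$. So this factor does not change the leading term of $F^{(g)}$ as $s\to0$.

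\medskip

\subsection*{\bf 8. Open questions.}

(a) For $d<3$, extension of an elementary germ forces all $F^{(g)}$, $g\geq2$, to vanish on the axis. It would be interesting to know whether these infinitely many conditions imply integrality. The spectrum of rank $15$ in Section 7 is that of the quotient of a K3 surface by an involution fixing one rational curve. Is this orbifold the only solution with that spectrum?

(b) Proposition 3 gives tautological relations depending on continuous parameters. The comparison with Pixton's relations in \cite{J} uses the $A_2$ model of the caustic and does not apply to them. Do they follow from Pixton's relations nonetheless?

(c) The theories of Theorem 2 have regular ancestor potentials and the usual period vectors, hence vertex operators, but no lattice to sum over. Is there a bilinear description of their hierarchies in the spirit of \cite{GM}?

(d) Which additional property of Gromov--Witten invariants excludes the systems of Theorem 3? Existence of an integral $K$-theoretic lift is a natural candidate.

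\end{document}
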